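\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\cL}{{\cal L}}
\newcommand{\sla}[1]{{#1\kern-0.5em/}}
\begin{document}

\begin{center}
{\LARGE\bf A Note on Dense Magnetised QED\\[1ex] through Order $\alpha^2\ln\alpha$}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\begin{quote}
We calculate the finite density part of the QED effective Lagrangian in a uniform magnetic field through order $\alpha^2\ln\alpha$, at zero temperature, for any fermion mass and any number of occupied Landau levels. The renormalised two-loop term includes all virtual levels. It is reduced to a finite sum over the occupied ones, containing one $\mu$-independent mass shift per level and a single integral per pair of levels. The $\alpha^2\ln\alpha$ term is a finite sum of elementary functions. We also find the two-loop singularities at the de Haas--van Alphen thresholds.
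\end{quote}

In magnetised neutron stars the electrons may be degenerate, relativistic and confined to a few Landau levels, all at once \cite{Lai}. The thermodynamics of such a gas is well understood when the interaction is neglected \cite{Canuto,EPS}. In particular, Persson and Zeitlin \cite{PZ} wrote the zero temperature one-loop effective Lagrangian as a finite sum of elementary functions.

Without a field, the corrections of order $\alpha$ and $\alpha^2\ln\alpha$ are old results \cite{AP,FM}, and the series has now reached four loops \cite{four}. Much less is known in a quantising field. The two-loop potential was considered by Zhukovskii, Shoniya and Eminov \cite{ZSE}, whose work we know only through the account of Sahu \cite{Sahu}. The explicit formula used in Ref.~\cite{Sahu} omits the radiative shift of the levels and diverges as $B\to0$, so it cannot be the full answer. The exchange diagram has been calculated with both fermion lines in the lowest Landau level \cite{BFP,FPR}, and Ref.~\cite{FPR} leaves the extension to higher levels as an open problem. Recent resummed calculations \cite{Khan} have the same restriction. For nonrelativistic electrons the exchange energy is known \cite{NR}, and so is the logarithmic term of the correlation energy when only the lowest level is occupied \cite{SO}.

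Here we extend the result of Ref.~\cite{PZ} by two terms of the weak coupling expansion, with no truncation of the Landau levels and no nonrelativistic approximation. The separation of the two-loop diagram into radiative and exchange shifts \cite{ZSE,Sahu,cut} and the summation of rings \cite{GB,AP} are standard ideas. What we add is the reduced and renormalised two-loop formula, \Eq{two}, and the $\alpha^2\ln\alpha$ term in \Eq{main}.
\bigskip

Our starting point is
\begin{equation}
\cL=-\tfrac14F_{\mu\nu}F^{\mu\nu}+\bar\psi(i\sla\partial-e\sla A+\gamma_0\mu-m)\psi ,
\end{equation}
where $m>0$ is the physical mass, $\alpha=e^2/4\pi$ and $\mu>m$. We expand about the homogeneous normal state with a neutralising background. The field $B$ is the average field, along the third axis and with $eB>0$, so only one-particle irreducible diagrams enter. The vacuum part $\cL^{\rm eff}(B)$ is known to two loops \cite{Ritus}, and we study $\tilde\cL^{\rm eff}=\cL^{\rm eff}(B,\mu)-\cL^{\rm eff}(B)$.

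The occupied levels are $n=0,\dots,N$, where $N$ is the integer part of $(\mu^2-m^2)/2eB$. Level $n$ has a degeneracy $b_n$, a mass $m_n$, a Fermi momentum $k_n$ and a Fermi rapidity $\eta_n$,
\begin{equation}
b_n=2-\delta_{n0},\qquad m_n^2=m^2+2eBn,\qquad \mu=m_n\cosh\eta_n,\qquad k_n=m_n\sinh\eta_n .
\end{equation}
We assume $k_N>0$. In this notation the result of Ref.~\cite{PZ} is
\begin{equation}
\tilde\cL^{(1)}=\frac{eB}{4\pi^2}\sum_{n=0}^N b_n\,(\mu k_n-m_n^2\eta_n).
\label{one}
\end{equation}

We first bring the two-loop diagram to a convenient form. Let $S_\pm$ be the spin projectors, with $S_+$ the spin of the lowest level, and let $a,a^\dagger$ be the ladder operators of the cyclotron motion. The transverse Dirac operator is
\begin{equation}
\sla\pi=\sqrt{2eB}\,(\gamma_+a^\dagger+\gamma_-a),\qquad
\gamma_\pm=S_\pm\gamma_\pm S_\mp,\qquad \gamma_\pm\gamma_\mp=-S_\pm ,
\end{equation}
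where $\gamma_\pm$ are linear combinations of $\gamma_1$ and $\gamma_2$. The projector on level $n$ is $P_n=S_+|n\rangle\langle n|+S_-|n-1\rangle\langle n-1|$. With $p=(p_0,p_3)$ the propagator is $\sum_n(\sla p+\sla\pi+m)P_n/(m_n^2-p^2)$.

A photon of transverse momentum $q_\perp$ translates the guiding centre. It also acts on the oscillator by $D=\exp(\beta a^\dagger-\beta^*a)$, where $|\beta|^2=u\equiv q_\perp^2/2eB$. The translations at the two vertices cancel, and the trace over guiding centres gives $eB/2\pi$ per unit area. In Feynman gauge the diagram is therefore
\begin{equation}
\cL^{(2)}=-\frac{e^2}{2}\Big(\frac{eB}{2\pi}\Big)^2\sum_{n,l=0}^\infty\int_0^\infty\! du\int_p\int_{p'}
\frac{T_{nl}}{q^2\,(m_n^2-p^2)(m_l^2-p'^2)} ,
\label{diagram}
\end{equation}
where $p_0=\mu+i\omega$, $\int_p=\int d\omega\,dp_3/(2\pi)^2$, $q^2=(p-p')^2-2eBu$, and
\begin{equation}
T_{nl}={\rm Tr}\big[(\sla p+\sla\pi+m)P_n\,\gamma^\nu D\,(\sla p\,'+\sla\pi+m)P_l\,\gamma_\nu D^\dagger\big].
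\end{equation}
The trace is over spinor and oscillator indices. We regularise by subtracting the same diagram with a photon of mass $\Lambda$.

Let $D_{nl}=\langle n|D|l\rangle$, taken to vanish if an index is negative. Its square is
\begin{equation}
F_{nl}=F_{ln}=|D_{nl}|^2=\frac{l!}{n!}\,u^{n-l}e^{-u}\big[L_l^{n-l}(u)\big]^2\qquad(n\ge l),
\end{equation}
the Laguerre function of synchrotron theory \cite{ST}. We need the combinations
\begin{equation}
A=F_{nl}+F_{n-1,l-1},\quad C=F_{n,l-1}+F_{n-1,l},\quad X=\sqrt{nl}\;{\rm Re}\,(D_{nl}D^*_{n-1,l-1}).
\end{equation}
Using $\gamma^\nu S_\pm\gamma_\nu=2$, $\gamma^\nu\sla p S_\pm\gamma_\nu=-2\sla pS_\mp$ and $\gamma^\nu\gamma_\pm\gamma_\nu=-2\gamma_\pm$, we get
\begin{equation}
T_{nl}=4m^2(A+C)-4\,p\cdot p'\,C+16\,eB\,X .
\label{trace}
\end{equation}
The relation $aD=D(a+\beta)$ gives $\sqrt n D_{nl}-\sqrt l D_{n-1,l-1}=\beta D_{n-1,l}$. Taking the squared modulus,
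\begin{equation}
2X=nF_{nl}+lF_{n-1,l-1}-uF_{n-1,l}.
\label{X}
\end{equation}
Adding the same relation with $n$ and $l$ interchanged gives $4X=(n+l)A-uC$. We insert this in \Eq{trace}, together with $2p\cdot p'=p^2+p'^2-q^2-2eBu$. The terms proportional to $uC$ cancel, and
\begin{align}
T_{nl}&=4W_{nl}+2C\,\big[q^2+(m_n^2-p^2)+(m_l^2-p'^2)\big],\label{trace2}\\
W_{nl}(u)&\equiv m^2A+eB\,(n+l)(A-C).\label{W}
\end{align}
Each $W_{nl}$ is a polynomial times $e^{-u}$. For example,
\begin{gather}
W_{00}=m^2e^{-u},\qquad W_{10}=[m^2u+eB(u-1)]\,e^{-u},\nonumber\\
W_{11}=[m^2(2-2u+u^2)+2eB(2-4u+u^2)]\,e^{-u}.
\end{gather}
We shall also use the generating function
\begin{equation}
\sum_{n,l}t^ny^lF_{nl}={\rm tr}\,\big(t^{a^\dagger a}Dy^{a^\dagger a}D^\dagger\big)
=\frac1{1-ty}\exp\Big[-u\,\frac{(1-t)(1-y)}{1-ty}\Big],
\label{gen}
\end{equation}
which is a Gaussian integral over coherent states. It implies $\int_0^\infty F_{nl}\,du=1$.

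Next we integrate over the frequencies. Let $E,E'$ be the fermion energies, $\kappa$ the photon energy, and $f,f'$ the occupation numbers, equal to $1$ below $\mu$ and $0$ above. In imaginary time $s$, the factor $1/(E^2-p_0^2)$ becomes $e^{\mu s}(e^{-E|s|}-fe^{-Es})/2E$. The second fermion gives the same expression with primes and $s\to-s$, and the photon gives $e^{-\kappa|s|}/2\kappa$. Integrating the product over $s$, we find
\begin{multline}
\int\frac{d\omega\,d\omega'}{(2\pi)^2}\frac{1}{(-q^2)(E^2-p_0^2)(E'^2-p_0'^2)}\\
=\frac1{8EE'\kappa}\left[\frac{2-f-f'}{\kappa+E+E'}-\frac{f'(1-f)}{\kappa+E-E'}-\frac{f(1-f')}{\kappa-E+E'}\right].
\label{freq}
\end{multline}
Each denominator is positive wherever its numerator is nonzero. We may thus read it as a principal value and sort the terms by powers of $f$ and $f'$.

The term linear in $f$ is $-f/2E$ times the real part of the vacuum loop at $p_0=E$. The bilinear term is $ff'/4EE'$ times the principal value of $-1/q^2$ on shell. Each occupation number therefore makes the replacement
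\begin{equation}
\int_p\frac1{m_n^2-p^2}\;\longrightarrow\;-\int_{-\eta_n}^{\eta_n}\frac{d\theta}{4\pi},
\qquad p=m_n(\cosh\theta,\sinh\theta),\quad n\le N .
\label{cutrule}
\end{equation}
This has been shown for the $W_{nl}$ term of \Eq{trace2}. Each of the other terms cancels a propagator and leaves a product of one-loop integrals, for which the rule is immediate. The terms with no occupation number belong to $\cL^{\rm eff}(B)$.

The bilinear part is the exchange term,
\begin{equation}
\tilde\cL_{\rm x}=-\frac{\alpha(eB)^2}{32\pi^3}\sum_{n,l=0}^N\int_0^\infty\! du
\int_{-\eta_n}^{\eta_n}\!d\theta\int_{-\eta_l}^{\eta_l}\!d\theta'\,\Big[2C+\wp\,\frac{4W_{nl}}{q^2}\Big].
\label{exch}
\end{equation}
Its first piece is elementary, since $\int 2C\,du=b_nb_l-\delta_{n0}\delta_{l0}$. In the second, the rapidities enter only through their difference,
\begin{equation}
q^2=-2m_nm_l\,[\cosh(\theta-\theta')+w],\qquad
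w=\frac{2eBu-m_n^2-m_l^2}{2m_nm_l}\equiv\frac12\Big(z+\frac1z\Big).
\end{equation}
With either root $z$, we define the even function
\begin{equation}
\Phi_{nl}(\theta)={\rm Re}\left\{\frac{2z}{z^2-1}\Big[|\theta|\ln z+{\rm Li}_2(-e^{-|\theta|}/z)-{\rm Li}_2(-ze^{-|\theta|})\Big]\right\}.
\label{Phi}
\end{equation}
Differentiation gives
\begin{equation}
\Phi_{nl}'(\theta)={\rm Re}\left\{\frac{2z}{z^2-1}\ln\frac{ze^\theta+1}{e^\theta+z}\right\},\qquad
\Phi_{nl}''(\theta)=\wp\,\frac1{\cosh\theta+w}.
\label{Phi1}
\end{equation}
There is no delta function at $\theta=0$, because $\Phi'_{nl}(0)=0$. For $w<-1$ the principal value arises as the real part at $w+i0$. The double rapidity integral of $\Phi''_{nl}(\theta-\theta')$ equals $2[\Phi_{nl}(\eta_n+\eta_l)-\Phi_{nl}(\eta_n-\eta_l)]$, and hence
\begin{align}
\tilde\cL_{\rm x}&=-\frac{\alpha(eB)^2}{8\pi^3}\bigg[\Big(\sum_{n=0}^Nb_n\eta_n\Big)^2-\eta_0^2-\sum_{n,l=0}^NJ_{nl}\bigg],\\
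J_{nl}&=\int_0^\infty du\,\frac{W_{nl}(u)}{m_nm_l}\,\big[\Phi_{nl}(\eta_n+\eta_l)-\Phi_{nl}(\eta_n-\eta_l)\big].
\label{J}
\end{align}
The integrand decreases exponentially, and its worst singularity is $|w+1|^{-1/2}$. The integrals $J_{nl}$ are thus absolutely convergent, and no principal value remains.

In the part linear in the occupation numbers, the vacuum loop depends on $p$ only through $p^2=m_n^2$. The rapidity integral then gives $2\eta_n$, so this part is $-(eB/4\pi^2)\sum_n\Delta_n\eta_n$ with constants $\Delta_n$. Since $\partial\tilde\cL^{(1)}/\partial m_n^2=-(eB/4\pi^2)b_n\eta_n$, the constant $\Delta_n$ is the shift of $m_n^2$ summed over spin. We combine the two denominators with a Feynman parameter $x$ and integrate over $p'$. Including the mass counterterm,
\begin{equation}
\Delta_n=\frac\alpha{4\pi}\,{\rm Re}\sum_{l=0}^\infty\int_0^\infty\!du\int_0^1\!dx\,
\frac{T_{nl}\big|_{p\cdot p'=(1-x)m_n^2}}{d-i0}-b_n\,\delta m^2 ,
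\label{bare}
\end{equation}
where $d=x^2m^2/2eB+xl+(1-x)u-x(1-x)n$. The wave function and vertex counterterms cancel by the Ward identity, and the photon counterterm is independent of $\mu$ at this order.

To sum over the virtual levels we write $1/(d-i0)=\int_\Gamma d\tau\,e^{-\tau(d-i0)}$. The contour $\Gamma$ runs in the right half plane from $0$ to $\tau_0+i\infty$, with any $\tau_0>0$. Put
\begin{equation}
y=e^{-x\tau},\qquad\sigma=(1-x)\tau,\qquad Z=1-y+\sigma,\qquad R=\frac{1-y+y\sigma}{Z},
\end{equation}
and let $\langle\cdots\rangle=\sum_ly^l\int_0^\infty du\,e^{-\sigma u}(\cdots)$, which converges on $\Gamma$. From \Eq{gen}, $\sum_nt^n\langle F_{nl}\rangle=1/[Z(1-tR)]$, so $\langle F_{nl}\rangle=R^n/Z$. For $n\ge1$ we set $g=R^{n-1}/Z$ and obtain, with the help of \Eq{X},
\begin{gather}
\langle A\rangle=(R+y)\,g,\qquad\langle C\rangle=(1+yR)\,g,\nonumber\\
2\langle X\rangle=nRg+y\,\partial_y(yg)+\partial_\sigma g=2ny\sigma g/Z .
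\end{gather}
For $n=0$ we have $\langle A\rangle=1/Z$, $\langle C\rangle=y/Z$ and $X=0$. Thus $\langle T_{nl}\rangle=4t_n$, where
\begin{align}
t_0&=m^2(1+xy)/Z,\nonumber\\
t_n&=\frac{R^{n-1}}Z\Big[m^2(1+y)(1+R)-(1-x)m_n^2(1+yR)+4eBn\,\frac{y\sigma}Z\Big]\quad(n\ge1).
\end{align}
The regulator multiplies the $\tau$ integrand by $r=1-e^{-\sigma\Lambda^2/2eB}$. In the same variables the usual on-shell counterterm is
\begin{equation}
\delta m^2=\frac{\alpha m^2}\pi\int_0^1dx\,(1+x)\int_\Gamma\frac{d\tau}\tau\,r\,e^{-\tau x^2m^2/2eB}.
\end{equation}
As $\tau\to0$ we have $t_n=b_nm^2(1+x)/\tau+O(1)$. The divergences therefore cancel, and for $\Lambda\to\infty$
\begin{equation}
\Delta_n=\frac\alpha\pi\,{\rm Re}\int_0^1\!dx\int_\Gamma d\tau\,e^{-\tau x^2m^2/2eB}
\Big[e^{nx(1-x)\tau}\,t_n-\frac{b_nm^2(1+x)}\tau\Big].
\label{Delta}
\end{equation}
This is the spin trace of the on-shell mass operator, which has long been studied in its own right \cite{mass}. We have rederived it to have both parts of the diagram in one scheme. For $n=0$ the contour may be turned onto the real axis.

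The complete two-loop contribution is then
\begin{equation}
\boxed{\;\tilde\cL^{(2)}=-\frac{eB}{4\pi^2}\sum_{n=0}^N\Delta_n\eta_n
-\frac{\alpha(eB)^2}{8\pi^3}\bigg[\Big(\sum_{n=0}^Nb_n\eta_n\Big)^2-\eta_0^2-\sum_{n,l=0}^NJ_{nl}\bigg]\;}
\label{two}
\end{equation}
with $J_{nl}$ and $\Delta_n$ given by Eqs.~(\ref{J}) and (\ref{Delta}). The chemical potential enters only through the rapidities, and $\partial\eta_n/\partial\mu=1/k_n$. The correction to the density is accordingly
\begin{multline}
\rho^{(2)}=-\frac{eB}{4\pi^2}\sum_{n=0}^N\frac1{k_n}\bigg\{\Delta_n+\frac{\alpha eB}\pi\sum_{l=0}^N\bigg[(b_nb_l-\delta_{n0}\delta_{l0})\,\eta_l\\
-\int_0^\infty\!du\,\frac{W_{nl}}{m_nm_l}\big(\Phi'_{nl}(\eta_n+\eta_l)-\Phi'_{nl}(\eta_n-\eta_l)\big)\bigg]\bigg\},
\label{rho}
\end{multline}
where the integrand is elementary by \Eq{Phi1}.

These formulas can be checked in three ways. First, $T_{00}=4m^2e^{-u}$, and the $n=l=0$ term of Eqs.~(\ref{diagram}) and (\ref{freq}) reproduces Eq.~(8) of Ref.~\cite{FPR}, apart from the colour factor. Even for $N=0$, \Eq{two} contains more, since $\Delta_0$ includes all $l$.

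Second, at $\tau=0$ the bracket in \Eq{Delta} equals $-\frac12m^2x^2(1-x)$ for $n=0$, and it vanishes for $n\ge1$. To first order in the field this gives $\Delta_n=-\delta_{n0}\,\alpha eB/2\pi$. This is Schwinger's anomalous magnetic moment, whose effect cancels between the two spin states of an excited level.

Third, as $B\to0$ we have $eB\sum b_n\eta_n\to\mu k_0-m^2\eta_0$. If then $m\to0$, the elementary exchange term tends to $-\alpha\mu^4/8\pi^3$, the known massless two-loop pressure \cite{AP,FM}.

\Eq{two} also has a massless limit at fixed $B$, although $\eta_0$ diverges. Only terms involving the lowest level need attention. Both $J_{00}$ and $\Delta_0\eta_0$ vanish as $m^2$ times logarithms. For $n\ge1$, \Eq{trace} gives $T_{n0}=-4p\cdot p'F_{n-1,0}+O(m^2)$. In \Eq{bare} the factor $p\cdot p'=(1-x)m_n^2$ cancels the factor $1-x$ in $d$. In \Eq{exch} it cancels the singularity of $d\theta'=dp_3'/|p_3'|$, and the pairs $(n,0)$ and $(0,n)$ together give
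\begin{equation}
-\frac{\alpha(eB)^2}{4\pi^3}\int_0^\infty du\,\frac{u^{n-1}e^{-u}}{(n-1)!}\int_{-\eta_n}^{\eta_n}d\theta\,
\ln\left|1+\frac{\mu\,m_ne^\theta}{eB\,(u-n)}\right| .
\end{equation}
For $N=0$ nothing survives, as found in Refs.~\cite{BFP,FPR}. The two-loop term for a quark of charge $q_f$ follows from \Eq{two} by the substitutions $\alpha\to\frac12(N_c^2-1)\alpha_s$ and $eB\to|q_fB|$.
\bigskip

We now turn to the next order. The three-loop diagram with two insertions of the one-loop polarisation tensor $\Pi$ is infrared divergent, and must be replaced by the ring sum
\begin{equation}
\cL_{\rm ring}=-\frac12\int\frac{d^4Q}{(2\pi)^4}\,{\rm tr}\Big[\ln\Big(1+\frac\Pi{Q^2}\Big)-\frac\Pi{Q^2}\Big],
\label{ring}
\end{equation}
where $Q$ is Euclidean. We fix a momentum $\lambda$ which is independent of $\alpha$ and small compared with $m$, $k_N$ and $eB/\mu$. For $|Q|>\lambda$ the renormalised $\Pi$ has only logarithmic singularities, at $Q_4=0$ and $Q_3=\pm k_n\pm k_l$. This region contributes $O(\alpha^2)$. We therefore need the tensor \cite{PRS} only at small $Q$, where it can be found directly.

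Transitions between different levels, and those out of the Dirac sea, have energy denominators that stay away from zero for $|Q|<\lambda$. They give a constant tensor plus $O(\alpha|Q|)$. Transitions within level $n$ involve an interval of length $|Q_3|$ at each Fermi point, where the velocity is $\pm v_n=\pm\tanh\eta_n$. The transverse current has no matrix elements between degenerate states at $Q=0$. Up to $O(|Q|)$ the vertex is thus $U=(0,0,\pm iv_n,1)$, and the energy denominator is $\pm v_nQ_3-iQ_4=-i\,Q\cdot U$. These transitions give
\begin{equation}
\frac{\alpha eB}\pi\sum_{n=0}^Nb_n\sum_\pm\frac{\pm iQ_3}{Q\cdot U}\,U_\mu U_\nu+O(\alpha|Q|).
\end{equation}
The contraction of the leading term with $Q_\mu$ is $-(2\alpha eB/\pi)\sum b_nv_n\,Q_3\delta_{\nu3}$. The Ward identity then fixes the constant tensor to be $(2\alpha eB/\pi)\sum b_nv_n\,\delta_{\mu3}\delta_{\nu3}$. With $\tan\varphi=Q_3/Q_4$ and $\epsilon=(0,0,\cos\varphi,-\sin\varphi)$, the sum is
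\begin{equation}
\Pi_{\mu\nu}=m_\gamma^2(\varphi)\,\epsilon_\mu\epsilon_\nu+O(\alpha|Q|),\qquad
m_\gamma^2(\varphi)=\frac{2\alpha eB}\pi\sum_{n=0}^N\frac{b_nv_n}{\cos^2\varphi+v_n^2\sin^2\varphi}.
\label{soft}
\end{equation}
As a check, $m_\gamma^2(\pi/2)=e^2\partial\rho/\partial\mu$ and $m_\gamma^2(0)=e^2\rho/\mu$, with $\rho$ the one-loop density. These are the squared screening mass and plasma frequency.

The remainder $\delta\Pi$ in \Eq{soft}, which contains the Hall term, produces no logarithm. For $|Q|>c\alpha$, with $c$ a large enough constant, the norm of $\delta\Pi/Q^2$ is below $\frac12$. Since the leading tensor is nonnegative, the norm of $(1+\Pi/Q^2)^{-1}$ is then at most $2$. The variation of the trace in \Eq{ring} is $-{\rm tr}\,[\Pi(1+\Pi/Q^2)^{-1}\delta\Pi]/Q^4=O(\alpha^2/|Q|^3)$, whose integral is $O(\alpha^2)$. The ball $|Q|<c\alpha$ contributes $O(\alpha^3)$. We are left with
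\begin{align}
\cL_{\rm ring}&=-\frac1{32\pi^2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\int_0^{\lambda^2}Q^2dQ^2
\Big[\ln\Big(1+\frac{m_\gamma^2}{Q^2}\Big)-\frac{m_\gamma^2}{Q^2}\Big]+O(\alpha^2)\nonumber\\
&=\frac{\ln(1/\alpha)}{64\pi^2}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,m_\gamma^4(\varphi)+O(\alpha^2).
\end{align}
With $t=\tan\varphi$, the angular integral for a pair of levels is
\begin{equation}
\frac{v_nv_l}\pi\int_{-\infty}^\infty\frac{(1+t^2)\,dt}{(1+v_n^2t^2)(1+v_l^2t^2)}
=\frac{1+v_nv_l}{v_n+v_l}=\coth(\eta_n+\eta_l).
\end{equation}

As at $B=0$, infrared power counting shows that no other diagram contributes to the logarithm. The two remaining three-loop diagrams have one fermion loop, and their photons carry independent transverse momenta. Integrating over these leaves interactions in $1+1$ dimensions that are at most logarithmically singular. A fermion line within a distance $\delta$ of a Fermi point is of order $1/\delta$.

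In the crossed diagram any three of the four fermion momenta are independent. A region with $j\le3$ soft lines scales as $\delta^{2j-j}$, and one with four as $\delta^{6-4}$, up to logarithms. All these regions converge. The other diagram has two self-energy insertions $\Sigma$, including the mass counterterm, and hence a double pole. The value of $\Sigma$ at the Fermi point gives the anomalous term of Ref.~\cite{KL}, proportional to $\Sigma^2/v_n$, which is finite. The rest converges, since $\Sigma$ varies by $O(\delta\ln\delta)$. Both diagrams are thus $O(\alpha^2)$.

In higher orders, a fermion loop with $j$ soft photon legs is at most of order $e^j|Q|^{2-j}$. For $|Q|\propto e$, a diagram with $L$ soft photon loops is then at most of order $\alpha^{L+1}$, up to logarithms. Only $L=1$ with one-loop insertions matters here, and that is \Eq{ring}.

Collecting the terms, we arrive at
\begin{equation}
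\boxed{\;\tilde\cL^{\rm eff}=\tilde\cL^{(1)}+\tilde\cL^{(2)}
+\frac{\alpha^2(eB)^2}{16\pi^4}\ln\frac1\alpha\,\sum_{n,l=0}^Nb_nb_l\coth(\eta_n+\eta_l)+O(\alpha^2)\;}
\label{main}
\end{equation}
as $\alpha\to0$ at fixed $m$, $\mu$ and $eB$. Explicitly, $\coth(\eta_n+\eta_l)=(\mu^2+k_nk_l)/[\mu(k_n+k_l)]$. For $N=0$ and $k_0\ll m$, which is the regime of Ref.~\cite{SO}, the logarithmic term amounts to an energy $(m\alpha^2eB/16\pi^2k_0^2)\ln\alpha$ per electron. We have not calculated the nonlogarithmic $O(\alpha^2)$ term.

The limits $\alpha\to0$ and $B\to0$ do not commute. For $m^2,eB\ll\mu^2$, and away from the thresholds, $eB\sum b_n$ becomes $2\mu^2\int_0^1v\,dv$. The coefficient of $\alpha^2\ln(1/\alpha)$ in \Eq{main} then tends to
\begin{equation}
\frac{\mu^4}{4\pi^4}\int_0^1\!dv\int_0^1\!dv'\,\frac{vv'(1+vv')}{v+v'}=\frac{7-4\ln2}{60\pi^4}\,\mu^4 .
\end{equation}
This is about $0.56$ of the field-free value $\mu^4/8\pi^4$ \cite{AP,FM}. The reason is that \Eq{soft} applies only below the cyclotron frequency $eB/\mu$. The logarithm in \Eq{main} is the relevant one when $m_\gamma$ lies below this frequency.
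\bigskip

Finally we consider the de Haas--van Alphen oscillations, which come from the thresholds $\eta_N\to0$. The terms of \Eq{two} with $n,l<N$ are smooth there. For $l<N$,
\begin{equation}
\Phi_{Nl}(\eta_l+\eta_N)-\Phi_{Nl}(\eta_l-\eta_N)=2\eta_N\Phi'_{Nl}(\eta_l)+O(\eta_N^3).
\end{equation}
For $n=l=N$ we return to \Eq{exch}. Since $W_{NN}(0)=b_Nm_N^2$, we have $\int du\,W_{NN}/q^2=(b_Nm_N^2/eB)\ln|\theta-\theta'|+O(1)$. The part of $\tilde\cL^{(2)}$ that involves the new level is therefore
\begin{equation}
-\frac{eB}{4\pi^2}\,\bar\Delta_N\,\eta_N+\frac{\alpha\,eB\,b_N}{2\pi^3}\,k_N^2\ln\frac{m_N}{k_N}+O(k_N^2),
\label{thr}
\end{equation}
where, with $\eta_l$ evaluated at $\mu=m_N$,
\begin{equation}
\bar\Delta_N=\Delta_N+\frac{2\alpha eB}\pi\sum_{l<N}\Big[b_l\eta_l-\int_0^\infty du\,\frac{W_{Nl}}{m_Nm_l}\,\Phi'_{Nl}(\eta_l)\Big].
\end{equation}
The first term in \Eq{thr} is what one obtains from \Eq{one} by moving the threshold to $\mu^2=m_N^2+\bar\Delta_N/b_N$. It gives the spin-averaged displacement of each oscillation to order $\alpha$.

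The second term cannot be absorbed in such a shift, and its coefficient is independent of the mass and of the lower levels. A term of this form, with the opposite sign, appears in Eq.~(7) of Ref.~\cite{Sahu}. Our sign is that of an attractive exchange energy, and for $N=0$ it also follows from Ref.~\cite{FPR}. Since $k_N^2=\mu^2-m^2-2eBN$, this term contributes
\begin{equation}
\delta\rho=\frac{\alpha\,eB\,b_N\,\mu}{\pi^3}\ln\frac{m_N}{k_N},\qquad
\delta\tilde M=-\frac{eN}{\mu}\,\delta\rho
\end{equation}
to the density and to the magnetisation $\tilde M=\partial\tilde\cL^{\rm eff}/\partial B$, up to bounded terms. The continuity of the magnetisation found in Ref.~\cite{PZ} thus does not hold order by order in $\alpha$, even after the thresholds have been shifted. \Eq{main} applies between the thresholds, outside windows that shrink to zero with $\alpha$.

\end{document}
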